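\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of infinitesimal momentum maps by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a finite-dimensional proof of the Esposito--Miranda rigidity
  theorem for infinitesimal momentum maps of compact semisimple Poisson Lie
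  groups. The Nash--Moser scheme is replaced by averaging and one Moser flow
  in a symplectic realization. Closeness in the $C^2$-norm suffices, and the
  equivalence is the pull-back by a smooth Poisson diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Rigidity of compact group actions is classically proved by averaging. This is
how Bochner linearized an action at a fixed point \cite{Bochner} and how
Palais conjugated nearby actions on a compact manifold \cite{Palais61}. On a
symplectic manifold one adds Moser's path method \cite[\S2]{MMZ}. On a Poisson
manifold this method has no obvious path to follow, since a convex combination
of Poisson structures need not be Poisson. Ginzburg treated actions which are
already joined by a path \cite{Ginzburg}. Miranda, Monnier and Zung treated
close Hamiltonian actions of compact semisimple groups by means of a
Nash--Moser normal form theorem \cite{MMZ}.

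Esposito and Miranda \cite{EM} applied that normal form theorem to Poisson Lie
groups. Their main result says that two close infinitesimal momentum maps are
related by a map of one-forms compatible with the bracket and with the
differential. To our knowledge theirs is the only proof so far. In this paper
we prove the result directly, in the following sharper form.

\begin{introtheorem}\label{thm:intro}
  Let $(G,\pi_G)$ be a compact semisimple Poisson Lie group, $(M,\pi)$ a
  compact Poisson manifold and $\alpha:\g\to\Omega^1(M)$ an infinitesimal
  momentum map. There is $b\in(0,1)$ such that, for every infinitesimal
  momentum map $\tilde\alpha$ with $\|\alpha-\tilde\alpha\|_{2}\le b$, there is
  a smooth Poisson diffeomorphism $\psi$ of $M$ with
  $\psi^*\tilde\alpha_X=\alpha_X$ for all $X\in\g$.
\end{introtheorem}

Here $\|\cdot\|_k$ is the $C^k$-norm. The map $\Phi=(\psi^{-1})^*$ is smooth,
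preserves the bracket of one-forms and the wedge product, commutes with $\dd$
and sends $\alpha_X$ to $\tilde\alpha_X$. This is the conclusion of
\cite[Theorem 2]{EM}, whose hypotheses are $\|\alpha-\tilde\alpha\|_l\le b$ and
$\|\alpha-\tilde\alpha\|_{2l-1}\le a$ for suitable $l,a,b$. Thus one can take
$l=2$ and drop the second bound. Being Poisson, $\psi$ also conjugates the two
actions. Rigidity of $G^*$-valued momentum maps \cite[Theorem 1]{EM} and the
global theorem of \cite{MMZ} follow (Corollary \ref{cor:J}). We do not discuss
the local and semilocal variants.

We find $\psi$ as an invariant Lagrangian submanifold of a symplectic
realization of $M$, where the path method is available. There is no Newton
scheme, and there are no smoothing operators, Sobolev norms or tame estimates.
Apart from textbook differential geometry, the only input is the
Karasev--Weinstein realization theorem, which holds for every Poisson manifold
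and involves no group.

Several of the ideas are borrowed. Poisson diffeomorphisms are obtained from
Lagrangian bisections in \cite{CDW}, and Poisson actions are lifted to
symplectic groupoids in \cite{FI}. A remark in \cite[\S4]{MMZ} suggests working
on the symplectic groupoid when it is compact. The closest precedent for our
construction is Zambon's averaging of isotropic submanifolds \cite{Zambon},
which corrects Weinstein's average \cite{Weinstein00} by a Moser flow. The
replacement of Nash--Moser by Reeb stability, averaging and the path method
follows the example of Crainic and Fernandes' proof of Conn's theorem
\cite{CF}. The additional difficulty here is that the lifted action does not
preserve the symplectic form. It is resolved by Proposition \ref{prop:P} and
the quadratic identity \eqref{eq:quad}.

\section{Preliminaries: momentum maps and symplectic realizations}

Manifolds have no boundary, and all maps and forms are smooth. Throughout,
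$(M,\pi)$ is compact and $G$ is compact and semisimple. As in \cite{EM} we take
$G$ connected and simply connected; this costs nothing, since Theorem
\ref{thm:intro} only involves the Lie bialgebra $(\g,\delta)$. The Haar measure
$\dd g$ has total mass one.

We write the antisymmetric tensor $\delta(X)$ as $X'\otimes X''$, with a sum
understood. The bialgebra axioms say that
$\langle[\mu,\nu],X\rangle=\mu(X')\nu(X'')$ is a Lie bracket on $\g^*$ and that
\begin{equation}\label{eq:cocycle}
  \delta([X,Y])=\ad_X\delta(Y)-\ad_Y\delta(X).
\end{equation}
The map $\pi^\sharp\eta=\pi(\eta,\cdot)$ is a Lie algebra homomorphism from
one-forms to vector fields, for the bracket
\begin{equation}\label{eq:koszul}
  [\eta,\zeta]_\pi
  =\LL_{\pi^\sharp\eta}\zeta-\LL_{\pi^\sharp\zeta}\eta-\dd(\pi(\eta,\zeta))
  =\LL_{\pi^\sharp\eta}\zeta-i_{\pi^\sharp\zeta}\dd\eta .
\end{equation}

\begin{definition}[Ginzburg \cite{Ginzburg}]
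  An \textbf{infinitesimal momentum map} is a linear map
  $\alpha:\g\to\Omega^1(M)$ such that
  \begin{equation}\label{eq:imm}
    \alpha_{[X,Y]}=[\alpha_X,\alpha_Y]_\pi,
    \qquad
    \dd\alpha_X=\tfrac12\,\alpha_{X'}\wedge\alpha_{X''}.
  \end{equation}
  The action generated by the fields $\widehat X=\pi^\sharp\alpha_X$ is called
  \textbf{pre-Hamiltonian}.
\end{definition}

The second equation is $\dd\alpha_X=\alpha\wedge\alpha\circ\delta(X)$. Other
conventions change it by a constant factor, which can be absorbed in $\delta$.
Our actions are right actions, obtained from the following theorem.

\begin{theorem}[Lie, Palais \cite{Palais57}]\label{thm:LP}
  Let $X\mapsto\xi_X$ be a homomorphism from $\g$ to the vector fields on a
  manifold. If every $\xi_X$ is complete, there is a smooth right action $\rho$
  of $G$ such that $\rho_{\exp\tau X}$ is the flow of $\xi_X$.
\end{theorem}

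Next we recall the realization theorem. Short proofs are given in
\cite{CM,FM}; for the form stated here see
\cite[Theorems 4.6 and 4.10]{Meinrenken}. We identify $M$ with the image of the
zero section $\iota:M\to T^*M$ and denote the bundle projection by $s$.

\begin{theorem}[Karasev, Weinstein]\label{thm:KW}
  There are an open neighbourhood $S$ of $M$ in $T^*M$, a symplectic form
  $\omega$ on $S$ for which $M$ is Lagrangian, and a map $t:S\to M$ with
  $t\circ\iota=\id$, such that for all $f,h\in C^\infty(M)$
  \begin{equation}\label{eq:pair}
    \{s^*f,s^*h\}=s^*\{f,h\},\quad
    \{t^*f,t^*h\}=-t^*\{f,h\},\quad
    \{s^*f,t^*h\}=0 .
  \end{equation}
\end{theorem}

The bracket on $S$ is that of the bivector $\Pi$ such that $\Pi^\sharp$ is
inverse to $v\mapsto i_v\omega$. No integrability of $\pi$ is required. We take
for $S$ an open disc bundle. Then the relative Poincar\'e lemma gives
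$\omega=\dd\lambda$ with $\iota^*\lambda=0$.

\section{Averaging for pre-Hamiltonian actions}\label{sec:av}

From now on $\alpha$ is fixed and $M$ carries the action generated by $\alpha$.
In this section we construct an averaging operator $P$ adapted to $\alpha$. If
$\pi_G=0$ it is the usual average of forms, and the section can be skipped.

\subsection{A representation on differential forms}

A \emph{$G$-space over $M$} is a manifold $N$ with an action $\rho$ of $G$ and
an equivariant map $p:N\to M$. A \emph{morphism} is an equivariant map
commuting with the maps to $M$. Let $\xi_X$ be the generators of $\rho$, put
$\beta_X=p^*\alpha_X$, and define a derivation of degree zero of
$\Omega^\bullet(N)$ by
\begin{equation}\label{eq:D}
  D_X\eta=\LL_{\xi_X}\eta-\beta_{X'}\wedge i_{\xi_{X''}}\eta .
\end{equation}
It commutes with pull-back by morphisms. For $N=M$ it is the Lie derivative
along the one-form $\alpha_X$ used in \cite{Ginzburg}.

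\begin{lemma}\label{lem:D}
  For all $X,Y\in\g$ and $\eta\in\Omega^\bullet(N)$:
  \begin{enumerate}
    \item[(i)] $D_X\beta_Y=\beta_{[X,Y]}$;
    \item[(ii)] $[D_X,D_Y]=D_{[X,Y]}$;
    \item[(iii)] $\dd D_X\eta-D_X\dd\eta=\beta_{X'}\wedge D_{X''}\eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) For $\zeta\in\Omega^1(M)$, Eq.~\eqref{eq:imm} and antisymmetry give
  \[
    i_{\pi^\sharp\zeta}\dd\alpha_X
    =\pi(\zeta,\alpha_{X'})\,\alpha_{X''}
    =\zeta(\widehat{X''})\,\alpha_{X'}.
  \]
  So $D_X\zeta=[\alpha_X,\zeta]_\pi$ by \eqref{eq:koszul}. Take
  $\zeta=\alpha_Y$ and pull back by $p$.

  (ii) Both sides are derivations and they agree on functions, so it suffices
  to compare them on $\dd f$. Write $Xf$ for $\xi_Xf$. Then
  $D_Y\dd f=\dd(Yf)-(Y''f)\beta_{Y'}$, and by (i)
  \[
    D_XD_Y\dd f=\dd(XYf)-(X''Yf)\beta_{X'}-(XY''f)\beta_{Y'}
    -(Y''f)\beta_{[X,Y']}.
  \]
  Hence $\dd([X,Y]f)-[D_X,D_Y]\dd f$ is the image of
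  $\ad_X\delta(Y)-\ad_Y\delta(X)$ under $V_1\otimes V_2\mapsto(V_2f)\beta_{V_1}$.
  Now use \eqref{eq:cocycle}.

  (iii) By Cartan's formula the left side is
  $\beta_{X'}\wedge\LL_{\xi_{X''}}\eta-\dd\beta_{X'}\wedge i_{\xi_{X''}}\eta$.
  So we need
  \[
    \dd\beta_{X'}\otimes X''=\beta_{X'}\wedge\beta_{(X'')'}\otimes(X'')''.
  \]
  View $\beta$ as a $\g^*$-valued form, evaluate on two vectors on which it
  takes the values $\mu,\nu$, and pair with $\kappa\in\g^*$. The result is the
  Jacobi identity
  $[[\mu,\nu],\kappa]=[\mu,[\nu,\kappa]]-[\nu,[\mu,\kappa]]$ paired with $X$.
\end{proof}

Regard one-forms as fibrewise linear functions on $TN$. Then $D_X$ is a linear
vector field on $TN$ covering $\xi_X$, so it is complete. By (ii) and Theorem
\ref{thm:LP} these fields generate an action of $G$ on $TN$ by vector bundle
automorphisms covering $\rho$. Let $U_g$ be the induced pull-back of forms. It
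is a representation of $G$ which preserves wedge products, equals $\rho_g^*$ on
functions, and satisfies
\begin{equation}\label{eq:U}
  \tfrac{\dd}{\dd\tau}U_{\exp\tau X}=U_{\exp\tau X}D_X=D_XU_{\exp\tau X}.
\end{equation}
It commutes with pull-back by a morphism $j$, because
$U_{\exp(-\tau X)}\,j^*\,U_{\exp\tau X}$ has zero derivative. The average
$A=\int_GU_g\,\dd g$ satisfies $AD_X=D_XA=0$.

\subsection{A weighted average}

The operator $A$ need not commute with $\dd$. A weight repairs this.

\begin{proposition}\label{prop:P}
  There is a positive function $w$ on $M$ with $Aw=1$ such that, on every
  $G$-space over $M$, the operator
  \begin{equation}\label{eq:P}
    P\eta=A\big((p^*w)\,\eta\big)=\int_G(\rho_g^*p^*w)\,U_g\eta\;\dd g
  \end{equation}
  commutes with $\dd$. Moreover $D_XP=0$, and $P$ commutes with pull-back by
  morphisms.
\end{proposition}

Note that at each point $P\eta$ is an average of the forms $U_g\eta$ with
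respect to a probability measure on $G$.

\begin{proof}
  Let $X_k$ and $X^k$ be dual bases of $\g$ and $\g^*$. The contraction
  $c(\epsilon)=\sum_k(\id\otimes X^k)\,\epsilon(X_k)$ is a $\g$-equivariant map
  $\operatorname{Hom}(\g,\g\otimes\g)\to\g$. Put $H=c(\delta)$. Then
  $\mu(H)=\tr\ad_\mu$ for $\mu\in\g^*$. This vanishes on commutators, so
  $\delta(H)=0$ and $\alpha_H$ is closed. By \eqref{eq:cocycle} we have
  $(X\cdot\delta)(Y)=\ad_Y\delta(X)$. Applying $c$, and using that $\g$ is
  unimodular, we get
  \[
    [X,H]=[X'',X']-\tr(\ad_{X''})X'=[X'',X'].
  \]

  We claim that on every $G$-space over $M$
  \begin{equation}\label{eq:dA}
    \dd A\eta=A(\dd\eta-\beta_H\wedge\eta).
  \end{equation}
  Call the right side $T\eta$. From $AD_X=0$ and Lemma \ref{lem:D}(i) we have
  $A(\beta_Y\wedge D_X\eta)=-A(\beta_{[X,Y]}\wedge\eta)$. Together with Lemma
  \ref{lem:D}(iii) this gives
  \[
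    TD_X\eta=A(\beta_{X'}\wedge D_{X''}\eta-\beta_H\wedge D_X\eta)
    =A\big((\beta_{[X,H]}-\beta_{[X'',X']})\wedge\eta\big)=0 .
  \]
  So $TU_g=T$ by \eqref{eq:U}, and hence $T\eta=TA\eta$. The form $A\eta$ is
  $U$-invariant, and so is $\dd A\eta$ by Lemma \ref{lem:D}(iii). Therefore
  $TA\eta=\dd A\eta-A\beta_H\wedge A\eta$. Finally $A\beta_H=0$, by Lemma
  \ref{lem:D}(i) and $\g=[\g,\g]$. This proves \eqref{eq:dA}.

  The universal cover of a component of $M$ is a $G$-space over $M$, by Theorem
  \ref{thm:LP}. On it $\beta_H$ is exact, so $\dd w=w\beta_H$ has a positive
  solution, unique up to a constant factor. By \eqref{eq:dA} the positive
  function $Aw$ is constant, so exactly one solution has $Aw=1$. By uniqueness
  it is invariant under deck transformations, and it descends to $M$. Applying
  \eqref{eq:dA} to $(p^*w)\eta$ gives $\dd P\eta=P\dd\eta$. The last two
  properties are inherited from $A$.
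\end{proof}

\begin{remark}
  The element $H$ is the modular character of $\g^*$, familiar from \cite{ELW}.
  The constancy of $Aw$ is an analogue of Harish-Chandra's formula
  $\int_Ke^{-2\rho(H(gk))}\dd k=1$, in the notation of
  \cite[Ch.~I, \S5]{Helgason}.
\end{remark}

\section{Rigidity of pre-Hamiltonian actions}

A second infinitesimal momentum map $\tilde\alpha$ defines, together with
$\alpha$, an action of $G$ near $M$ in $S$. After constructing this action we
proceed as follows.
\begin{enumerate}
  \item Averaging in the fibres of $s$ gives an invariant section of $s$.
  \item A Moser flow moves it to an invariant section $j$ with $j^*P\omega=0$.
  \item A quadratic inequality forces $j^*\omega=0$.
  \item The required diffeomorphism is $\psi=t\circ j$.
\end{enumerate}

\subsection{An integration lemma}

Since $S$ is not compact, we need a criterion for completeness. It is a form of
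Reeb stability, and we derive it from two standard facts about Riemannian
manifolds which are not assumed complete.
\begin{itemize}
  \item (Myers \cite[Theorem 19.4]{Milnor}.) A positive lower bound on the
  Ricci curvature gives an upper bound on the length of minimizing geodesics,
  depending only on the lower bound and the dimension.
  \item (Hopf--Rinow \cite[proof of Theorem 10.9]{Milnor}.) If all geodesics
  from a point $q$ extend to length $R$, then every point at distance less than
  $R$ from $q$ is joined to $q$ by a minimizing geodesic.
\end{itemize}
Fix a bi-invariant metric on $G$. Its Ricci curvature is positive because $\g$
is semisimple. Let $R_0$ be the bound of Myers and put $R=R_0+1$. In particular
every $g\in G$ is of the form $\exp X$ with $|X|\le R$.

\begin{lemma}\label{lem:int}
  Let $X\mapsto\xi_X$ be a homomorphism from $\g$ to the vector fields on $S$.
  Let $W$ be the set of points from which the flow of $\xi_X$ exists up to time
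  one for all $|X|\le R$. Then $W$ is open and the $\xi_X$ generate an action
  of $G$ on $W$.
\end{lemma}

\begin{proof}
  The set $W$ is open because the ball $|X|\le R$ is compact. The fields
  $(X^L,\xi_X)$, with $X^L$ left invariant, span a foliation of $G\times S$.
  For $z\in W$, the leaf $L$ through $q=(e,z)$ projects to $G$ by a local
  diffeomorphism. Give $L$ the pulled-back metric. Its geodesics are the
  integral curves of the fields $(X^L,\xi_X)$, so those from $q$ extend to
  length $R$. By the two facts above, no point of $L$ has distance from $q$ in
  $(R_0,R)$. As $L$ is connected, it is the image under $\exp_q$ of the closed
  ball of radius $R_0$, and so it is compact. Thus the trajectories of the
  $\xi_X$ through $z$ exist for all time and stay in the projection of $L$,
  which lies in $W$. Now apply Theorem \ref{thm:LP}.
\end{proof}

\subsection{The lifted action}

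Given an infinitesimal momentum map $\tilde\alpha$, define on $S$
\[
  \sigma_X=s^*\alpha_X-t^*\tilde\alpha_X,\qquad \xi_X=\Pi^\sharp\sigma_X .
\]
By \eqref{eq:pair} and the Leibniz rule, $s^*$ and $-t^*$ are Lie algebra
homomorphisms $\Omega^1(M)\to\Omega^1(S)$ with commuting images. Hence
$X\mapsto\xi_X$ is a homomorphism. Eq.~\eqref{eq:pair} also gives
$s_*\xi_X=\widehat X$. So Lemma \ref{lem:int} provides an open set $W\subset S$
with an action $\rho$, and $W$ is a $G$-space over $M$ with $p=s$ and
$\beta=s^*\alpha$.

Since $t^*\tilde\alpha=\beta-\sigma$, Eq.~\eqref{eq:imm} for $\alpha$ and
$\tilde\alpha$ yields
\begin{align*}
  \LL_{\xi_X}\omega=\dd\sigma_X
  &=\tfrac12\beta_{X'}\wedge\beta_{X''}
   -\tfrac12(\beta-\sigma)_{X'}\wedge(\beta-\sigma)_{X''}\\
  &=\beta_{X'}\wedge\sigma_{X''}-\tfrac12\sigma_{X'}\wedge\sigma_{X''}.
\end{align*}
As $\sigma_X=i_{\xi_X}\omega$, the correction in \eqref{eq:D} removes exactly
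the term linear in $\sigma$:
\begin{equation}\label{eq:quad}
  D_X\omega=-\tfrac12\,\sigma_{X'}\wedge\sigma_{X''}.
\end{equation}
Put $\varpi=P\omega\in\Omega^2(W)$. It is closed and $D_X\varpi=0$. We mark by a
superscript $\circ$ the objects obtained for $\tilde\alpha=\alpha$.

\begin{lemma}\label{lem:model}
  The zero section $M$ is an invariant submanifold of $W^\circ$, and
  $\varpi^\circ$ is nondegenerate at the points of $M$.
\end{lemma}

\begin{proof}
  We have $\iota^*\sigma^\circ_X=0$ and $M$ is Lagrangian, so $\xi^\circ_X$ is
  tangent to $M$. As $M$ is compact, the first assertion follows, and $\iota$
  is a morphism. Consequently the forms $U^\circ_g\sigma^\circ_X$ vanish on
  $TM$. For $v\in TM$, Eqs.~\eqref{eq:U} and \eqref{eq:quad} then show that
  $i_vU^\circ_g\omega$ does not depend on $g$. So $i_v\varpi^\circ=i_v\omega$ by
  \eqref{eq:P}. A vector $u$ in the kernel of $\varpi^\circ$ at a point of $M$
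  is therefore $\omega$-orthogonal to $TM$, hence lies in $TM$. But then
  $i_u\omega=i_u\varpi^\circ=0$, so $u=0$.
\end{proof}

\subsection{Rigidity of infinitesimal momentum maps}

We can now prove Theorem \ref{thm:intro}, together with a continuity statement.

\begin{theorem}\label{thm:main}
  For every infinitesimal momentum map $\tilde\alpha$ sufficiently $C^2$-close
  to $\alpha$ there is a smooth Poisson diffeomorphism $\psi$ of $M$ with
  $\psi^*\tilde\alpha=\alpha$. It can be chosen so that $\psi\to\id$ in $C^1$
  as $\tilde\alpha\to\alpha$ in $C^2$.
\end{theorem}

\begin{proof}
  All limits are taken as $\tilde\alpha\to\alpha$ in $C^2$, and all assertions
  are made for $\tilde\alpha$ close enough to $\alpha$.

  The action $\rho^\circ$ preserves the zero section and maps fibres of $s$ to
  fibres. Its derivative along the fibres at the zero section is thus an action
  $\ell$ on $T^*M$ by vector bundle automorphisms, covering the action on $M$.
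  Following Bochner, define
  \[
    F:W\to T^*M,\qquad F(z)=\int_G\ell_g^{-1}\big(\rho_g(z)\big)\,\dd g .
  \]
  The integrand lies in the vector space $T^*_{s(z)}M$, and invariance of
  $\dd g$ gives $F\circ\rho_g=\ell_g\circ F$. The map $F^\circ$ vanishes on $M$,
  and its fibre derivative there is the identity. Using Lemma \ref{lem:model},
  fix a closed disc bundle $K\subset W^\circ$, of radius $r$, on which
  $\varpi^\circ$ is nondegenerate and the fibre derivative of $\id-F^\circ$ has
  norm at most $1/4$. This choice does not depend on $\tilde\alpha$.

  The fields $\xi_X$ converge to $\xi^\circ_X$ in $C^2$ on compact sets. The
  linear fields on $TS$ defined by \eqref{eq:D} involve one derivative of
  $\xi$, so they converge in $C^1$ on compact sets. Now $\rho_g$ and $U_g$ are
  given by time-one flows of these fields with $|X|\le R$. By continuous
  dependence of flows on vector fields, $K\subset W$, and on $K$ we have
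  $\rho_g\to\rho_g^\circ$ in $C^2$ and $U_g\omega\to U_g^\circ\omega$ in $C^1$,
  uniformly in $g$. Hence
  \begin{equation}\label{eq:conv}
    F\to F^\circ\ \text{ in }C^2(K),\qquad
    \varpi\to\varpi^\circ\ \text{ in }C^1(K).
  \end{equation}

  \smallskip\noindent\emph{Step 1: an invariant section.}
  On each disc $K_x$ the map $\id-F$ is $\frac12$-Lipschitz and
  $|F(0_x)|<r/2$. So $\id-F$ is a contraction of $K_x$ into its interior, and
  $F$ has exactly one zero $j_0(x)$ in $K_x$. This zero is interior, and
  $|j_0(x)|\le2|F(0_x)|$. By the implicit function theorem $j_0$ is a smooth
  section. Differentiating $F\circ j_0=\iota$ twice and using \eqref{eq:conv},
  we get $j_0\to\iota$ in $C^2$.

  The orbit of $j_0(x)$ is connected and consists of zeros of $F$. It cannot
  meet $\partial K$, so it stays in $\Lambda_0=j_0(M)$. Thus $\Lambda_0$ is
  invariant. Since $s$ is equivariant, $j_0:M\to W$ is a morphism.

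  \smallskip\noindent\emph{Step 2: the Moser flow.}
  Let $\gamma=P(j_0^*\lambda)\in\Omega^1(M)$. By Proposition \ref{prop:P},
  \[
    D_X\gamma=0,\qquad \dd\gamma=P(j_0^*\omega)=j_0^*\varpi .
  \]
  The forms $j_0^*\lambda$ and $j_0^*\omega$ tend to zero in $C^1$. On $M$ the
  operator $P$ does not depend on $\tilde\alpha$, and it is $C^1$-bounded by
  \eqref{eq:P}. So both $\gamma$ and $\dd\gamma$ tend to zero in $C^1$. By
  \eqref{eq:conv} the closed forms
  \[
    \varpi_\tau=\varpi-(1-\tau)\,s^*\dd\gamma,\qquad 0\le\tau\le1,
  \]
  are nondegenerate on $K$, and the fields $Z_\tau$ defined by
  $i_{Z_\tau}\varpi_\tau=-s^*\gamma$ tend to zero in $C^1(K)$, uniformly in
  $\tau$. Their flow $\phi_\tau$ is therefore defined near $\Lambda_0$ for
  $0\le\tau\le1$, and $\phi_1\circ j_0\to\iota$ in $C^1$. It follows that
  $\Lambda=\phi_1(\Lambda_0)$ is the image of a smooth section $j$ of $s$, with
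  $j\to\iota$ in $C^1$. By Cartan's formula $\phi_\tau^*\varpi_\tau$ is constant
  in $\tau$. Since $j_0^*\varpi_0=0$, we obtain $j^*\varpi=0$.

  We check that $\Lambda$ is invariant. By \eqref{eq:D}, for any vector field
  $Z$ the commutator $[D_X,i_Z]$ is contraction with
  $[\xi_X,Z]+\beta_{X'}(Z)\,\xi_{X''}$. As $D_X$ annihilates both $\varpi_\tau$
  and $i_{Z_\tau}\varpi_\tau$, nondegeneracy gives
  \[
    [Z_\tau,\xi_X]=\beta_{X'}(Z_\tau)\,\xi_{X''}.
  \]
  For $z\in\Lambda_0$ the vectors $v_X(\tau)=(\phi_\tau^*\xi_X)(z)\in T_zS$
  thus solve the linear system
  \[
    \dot v_X=\beta_{X'}(Z_\tau)\big|_{\phi_\tau(z)}\;v_{X''}.
  \]
  Their classes modulo $T_z\Lambda_0$ vanish for $\tau=0$, hence for all
  $\tau$. So the $\xi_X$ are tangent to the compact manifold $\Lambda$, and $j$
  is a morphism.

  \smallskip\noindent\emph{Step 3: $\Lambda$ is Lagrangian for $\omega$.}
  Let $B=j^*\omega\in\Omega^2(M)$, so that $\|B\|_0\to0$. Since $j$ is a
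  morphism, $PB=j^*\varpi=0$ and $j^*\sigma_X=i_{\widehat X}B$. Pulling back
  \eqref{eq:quad} gives
  \[
    D_XB=-\tfrac12\,i_{\widehat{X'}}B\wedge i_{\widehat{X''}}B .
  \]
  Writing $g=\exp X$ with $|X|\le R$, we get from \eqref{eq:U}
  \[
    \|U_gB-B\|_0=\Big\|\int_0^1U_{\exp\tau X}D_XB\,\dd\tau\Big\|_0
    \le C\|B\|_0^2 .
  \]
  The constant $C$ is independent of $g$ and $\tilde\alpha$, because the
  representation $U$ on $M$ depends only on $\alpha$. Averaging as in
  \eqref{eq:P}, we find
  \[
    \|B\|_0=\|PB-B\|_0\le C\|B\|_0^2 .
  \]
  Hence $B=0$ as soon as $C\|B\|_0<1$.

  \smallskip\noindent\emph{Step 4: the diffeomorphism.}
  The smooth map $\psi=t\circ j$ tends to $\id$ in $C^1$, so it is a
  diffeomorphism of $M$. By Step 3,
  \[
    \alpha_X-\psi^*\tilde\alpha_X=j^*\sigma_X=i_{\widehat X}B=0 .
  \]
  For $f,h\in C^\infty(M)$ the functions $s^*\psi^*f-t^*f$ and
  $s^*\psi^*h-t^*h$ vanish on the Lagrangian submanifold $\Lambda$, hence so
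  does their bracket. By \eqref{eq:pair} this bracket is
  $s^*\{\psi^*f,\psi^*h\}-t^*\{f,h\}$. Pulling back by $j$ gives
  $\{\psi^*f,\psi^*h\}=\psi^*\{f,h\}$, so $\psi$ is Poisson.
\end{proof}

\subsection{An application to Poisson Hamiltonian actions}

Let $(G^*,\pi_{G^*})$ be the dual Poisson Lie group, and let $\theta_X$ be the
left invariant one-form on $G^*$ determined by $X\in\g$. An equivariant
momentum map in the sense of Lu is a Poisson map $J:M\to G^*$. It induces the
infinitesimal momentum map $X\mapsto J^*\theta_X$ (see \cite{Ginzburg}). The
next statement contains \cite[Theorem 1]{EM} and, for $\pi_G=0$, the global
rigidity theorem of \cite{MMZ}. No linearization of $G^*$ is needed.

\begin{corollary}\label{cor:J}
  Let $J_0:M\to G^*$ be an equivariant momentum map. For every equivariant
  momentum map $J_1$ sufficiently $C^3$-close to $J_0$ there is a smooth
  Poisson diffeomorphism $\psi$ of $M$ with $J_1\circ\psi=J_0$.
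\end{corollary}

\begin{proof}
  Theorem \ref{thm:main} gives a Poisson diffeomorphism $\psi$ close to the
  identity with $(J_1\circ\psi)^*\theta=J_0^*\theta$. So on each component of
  $M$ we have $J_1\circ\psi=uJ_0$ for a constant $u\in G^*$ close to $e$. Both
  $J_0$ and $uJ_0$ are Poisson, so multiplicativity of $\pi_{G^*}$ forces
  $\pi_{G^*}(u)=0$. The derivative of $\pi_{G^*}$ at $e$ is the transpose of
  the bracket of $\g$, which is injective because $[\g,\g]=\g$. Thus $e$ is an
  isolated zero of $\pi_{G^*}$, and $u=e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bochner} S.~Bochner, \emph{Compact groups of differentiable
transformations}, Ann. of Math. \textbf{46} (1945), 372--381.

\bibitem{CDW} A.~Coste, P.~Dazord and A.~Weinstein, \emph{Groupo\"{\i}des
symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard Lyon I \textbf{2A}
(1987), 1--62.

\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{A geometric approach to
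Conn's linearization theorem}, Ann. of Math. \textbf{173} (2011), 1121--1139.

\bibitem{CM} M.~Crainic and I.~M\u{a}rcu\c{t}, \emph{On the existence of
symplectic realizations}, J. Symplectic Geom. \textbf{9} (2011), 435--444;
arXiv:1009.2085.

\bibitem{EM} C.~Esposito and E.~Miranda, \emph{Rigidity of infinitesimal
momentum maps}, arXiv:1410.5202.

\bibitem{ELW} S.~Evens, J.-H.~Lu and A.~Weinstein, \emph{Transverse measures,
the modular class, and a cohomology pairing for Lie algebroids}, Quart. J.
Math. \textbf{50} (1999), 417--436; arXiv:dg-ga/9610008.

\bibitem{FI} R.~L.~Fernandes and D.~Iglesias Ponte, \emph{Integrability of
Poisson--Lie group actions}, Lett. Math. Phys. \textbf{90} (2009), 137--159;
arXiv:0902.3558.

\bibitem{FM} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{On dual pairs in Dirac
geometry}, Math. Z. \textbf{289} (2018), 171--200; arXiv:1602.02700.

\bibitem{Ginzburg} V.~L.~Ginzburg, \emph{Momentum mappings and Poisson
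cohomology}, Internat. J. Math. \textbf{7} (1996), 329--358.

\bibitem{Helgason} S.~Helgason, \emph{Groups and Geometric Analysis}, Academic
Press, 1984.

\bibitem{Meinrenken} E.~Meinrenken, \emph{Poisson geometry from a Dirac
perspective}, Lett. Math. Phys. \textbf{108} (2018), 447--498; numbering as in
arXiv:1612.00559.

\bibitem{Milnor} J.~Milnor, \emph{Morse Theory}, Princeton University Press,
1963.

\bibitem{MMZ} E.~Miranda, P.~Monnier and N.~T.~Zung, \emph{Rigidity of
Hamiltonian actions on Poisson manifolds}, Adv. Math. \textbf{229} (2012),
1136--1179; arXiv:1102.0175.

\bibitem{Palais57} R.~S.~Palais, \emph{A global formulation of the Lie theory
of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{Palais61} R.~S.~Palais, \emph{Equivalence of nearby differentiable
actions of a compact group}, Bull. Amer. Math. Soc. \textbf{67} (1961),
362--364.

\bibitem{Weinstein00} A.~Weinstein, \emph{Almost invariant submanifolds for
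compact group actions}, J. Eur. Math. Soc. \textbf{2} (2000), 53--86;
arXiv:math/9908133.

\bibitem{Zambon} M.~Zambon, \emph{Submanifold averaging in Riemannian and
symplectic geometry}, J. Eur. Math. Soc. \textbf{8} (2006), 77--122;
arXiv:math/0208203.

\end{thebibliography}

\end{document}
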